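\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{rem}[proposition]{Remark}

\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\gen}{\mathfrak{g}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Dimer Limit Shapes From Two Free Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~I.~Bobenko and N.~Bobenko constructed the limit shapes of the Aztec diamond
and the hexagon with quasi-periodic weights and proved that they minimize the
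surface tension. We give a short proof of these results.

The limit shape comes from a family of differentials on an M-curve, all but two
of whose zeros are forced. We locate the forced zeros by extremal problems and
average the Abelian integral over the other two. The imaginary part of the
average is the height function. The real part certifies its minimality in the
liquid, frozen and gas regions at once. Nothing about the geometry of the arctic
curves is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview and Main Results}

The rescaled height function of a random dimer configuration on a large planar
graph is close to a deterministic limit shape. A classical example is the Aztec
diamond with its arctic circle \cite{JPS}. With periodic weights the domain
splits into a \emph{liquid region}, where the slope varies, and \emph{frozen} and
\emph{gas regions}, where the limit shape is flat.

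By the variational principle \cite{CKP,KOS,Ku}, the limit shape minimizes a
functional $\int_\Omega\sigma(\nabla f)$. The flat regions occur at slopes where
the surface tension $\sigma$ is not differentiable. For this reason a solution of
the Euler--Lagrange equation in the liquid region, of the kind studied in
\cite{KO,KP}, still has to be shown to be a minimizer.

One way around this difficulty is the asymptotic analysis of correlation kernels.
It gave the limit shape of the Aztec diamond with periodic weights \cite{BeBo},
see also \cite{BdT}, and more recently those of astroidal domains \cite{BBG} and
of a family of $3\times3$ periodic hexagons \cite{vHK}. A variational way is due
to Astala, Duse, Prause and Zhong \cite{ADPZ}, who prove minimality by extending
a divergence free field into the frozen regions. A.~I.~Bobenko and N.~Bobenko
\cite{BB} succeeded in including gas regions. They treat the Aztec diamond with
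arbitrary Harnack data and the hexagon with admissible Harnack data.

The construction of \cite{BB} attaches to each point $z\in\Omega$ a differential
$d\zeta_z$ on an M-curve. For liquid $z$ it has a distinguished non-real zero $P$,
and one writes $\zeta_z(P)=g(z)+i\pi h(z)$. The function $h$ is continued affinely
to the flat regions. Its minimality follows once $g$ has been continued as well,
with its rotated gradient in the subdifferential of $\sigma$. This is the hard step
in \cite{BB}. It requires a parametrization of the arctic curves, a description of
their tangent lines and a count of their cusps. Separate constructions are then
made for frozen and quasi-frozen regions, for gas regions with four cusps, and for
a gas region with six cusps. The last two rest on a case analysis of signs of
integrals.

We replace all of this by one formula. Some zeros of $d\zeta_z$ exist because
$\re\zeta_z$ has to attain a maximum or a minimum on a piece of the real locus.
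After these \emph{forced} zeros are removed, two \emph{free} zeros $Q_1,Q_2$
remain, and on the whole domain we put
\[
  \hat g(z)+i\pi\hat h(z)=\tfrac12\bigl(\zeta_z(Q_1)+\zeta_z(Q_2)\bigr).
\]
The sum of $\zeta_z$ over all zeros is a $C^1$ function of $z$. The real part of
the sum over the forced zeros consists of maxima and minima of affine functions.
Hence $\hat g$ is locally Lipschitz, and nothing has to be matched along the arctic
curves. Its rotated gradient is the midpoint of two subgradients of $\sigma$ at the
same slope, so it is again a subgradient.

This proves the minimality of $\hat h$, and the dual statement for $\hat g$, for
the Aztec diamond (Theorem~\ref{thm:aztec}) and for both types of covers of the
hexagon (Theorem~\ref{thm:hex}). These are Theorems 2, 3, 5 and 7 in the arXiv
version of \cite{BB}, with no additional hypotheses. We use no result proved in
\cite{BB}. From the theory of dimers we take only the basic property
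\eqref{eq:ronkin} of the Ronkin function and, to interpret the minimizer as a limit
shape, the variational principle.

The differentials $d\zeta_z$ and the count of their zeros come from
\cite{BeBo,BB}; a count of the same kind is in \cite{Kr}. The concluding duality
argument is that of \cite[Proposition 8.1]{ADPZ} in the form given to it in
\cite{BB}, and the differentiation of a maximum goes back to Danskin \cite{Da}.
Our contribution is the average over the free zeros, with the forced zeros selected
by extremal problems, and the resulting proof of its regularity. See
Remark~\ref{rem:tangent} for a comparison with the earlier extensions.

\section{The Dimer Model}

We recall the objects that enter the variational problem. The Fock weights
\cite{Fo,BCT} defined by the data below appear only through their surface tension.

\subsection*{Harnack data}
Let $\R$ be an M-curve of genus $\gen$, that is, a compact Riemann surface with an
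antiholomorphic involution $\tau$ whose fixed set $X$ consists of $\gen+1$ ovals
$X_0,\dots,X_\gen$. The ovals bound a closed half $\R_+$, which is a sphere with
holes. We orient $X_0$ as a part of $\partial\R_+$. Points of $X$ are called real.

Harnack data consist of $\R$ and a set $\T\subset X_0$ of marked points, grouped
into \emph{clusters} that occupy disjoint arcs. Each cluster has $n$ points. In
cyclic order the clusters are $\alpha^-,\beta^-,\alpha^+,\beta^+$ for the square
grid and $\alpha,\beta,\gamma$ for the hexagonal grid. Points of one cluster may
coincide, in which case the residues prescribed below add up. The connected
components of $X\setminus\T$ are called \emph{real components}. They are the ovals
$X_1,\dots,X_\gen$, the \emph{short arcs} between neighbors within a cluster, and
the \emph{long arcs} between consecutive clusters.

Given real residues at $\T$ with sum zero, there is a unique differential with at
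most simple poles there, no other poles, these residues, and purely imaginary
periods. We call it \emph{normalized}. By uniqueness it is real along $X$, so its
periods along $X_1,\dots,X_\gen$ vanish. Its integral from a real base point is
therefore single valued on $\R_+\setminus\T$. The imaginary part of the integral is
bounded, is constant on every real component, and decreases by $\pi$ times the
residue when we pass a pole along $X_0$. We extend all such integrals to
$\R\setminus\T$ by the convention
\[
  \zeta(\tau P)=\zeta(P).
\]
This extension is continuous, but it is not the analytic continuation.

\subsection*{Ronkin function and surface tension}
Let $d\zeta_1,d\zeta_2$ be the following normalized differentials. For the square
grid, $d\zeta_1$ has residues $\mp1$ at the points of $\alpha^\pm$, and $d\zeta_2$
has residues $\mp1$ at the points of $\beta^\pm$. For the hexagonal grid, $d\zeta_1$
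has residues $1$ at $\alpha$, $d\zeta_2$ has residues $1$ at $\beta$, and both have
residues $-1$ at $\gamma$. The base point lies on the long arc following
$\alpha^-$, respectively $\alpha$. The amoeba map and the polygon map are
\[
  x=(\re\zeta_1,\re\zeta_2),\qquad s=\tfrac1\pi(-\im\zeta_2,\im\zeta_1).
\]
The Newton polygon $\Delta$ is $[0,n]^2$ for the square grid and the triangle with
vertices $(0,0)$, $(n,0)$, $(0,n)$ for the hexagonal grid.

We use the following fact from \cite[Sections 3 and 4]{Kr} and
\cite[Section 8]{BBS}. The generalized Ronkin function $\rho$ is a convex $C^1$
function on $\bbR^2$ with gradient in $\Delta$, and
\begin{equation}\label{eq:ronkin}
  \nabla\rho(x(P))=s(P)\qquad\text{for all }P\in\R_+\setminus\T.
\end{equation}
The surface tension $\sigma$ is the Legendre transform of $\rho$. Thus
\begin{equation}\label{eq:young}
  \sigma(p)\ge\langle p,\xi\rangle-\rho(\xi),\qquad
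  \text{with equality if and only if }p=\nabla\rho(\xi).
\end{equation}
In particular the subdifferential $\partial\sigma(p)$ is the set
$\{\xi:\nabla\rho(\xi)=p\}$, and this set is convex.

\subsection*{The variational problem}
Let $\Omega$ be an open convex polygon and $h_b$ a function on $\partial\Omega$. Let
$\Lip_\Delta(\Omega,h_b)$ be the set of Lipschitz functions with boundary values
$h_b$ and gradient in $\Delta$ almost everywhere. The \emph{surface tension
functional} and the \emph{magnetic tension functional} are
\[
  I_\sigma(f)=\int_\Omega\sigma(\nabla f),\qquad
  I_\rho(\varphi)=\int_\Omega\rho(J\nabla\varphi),\qquad
  J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The limiting dimer height function is the minimizer of $I_\sigma$ in
$\Lip_\Delta(\Omega,h_b)$. For periodic weights this is the variational principle
of \cite{CKP,KOS,Ku}. For quasi-periodic weights it holds in the regularized sense
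of \cite[Theorem 39]{BBS}, which is also the sense used in \cite{BB}.

\section{Aztec Diamond Height Function}\label{sec:aztec}

Fix Harnack data for the square grid. In coordinates $z=(u,v)$ the Aztec diamond
and its boundary values are
\[
  \Omega=(-1,1)^2,\qquad h_b=\tfrac n2(1+u)(1+v)\big|_{\partial\Omega}.
\]
Let $d\zeta_3$ be the normalized differential with the residues in
Table~\ref{tab:aztec}, and put
\begin{equation}\label{eq:zeta}
  \zeta_z=\zeta_3+v\zeta_1-u\zeta_2,\qquad G_z=\re\zeta_z.
\end{equation}
For fixed $P$ the function $z\mapsto\zeta_z(P)$ is affine, with gradient
\begin{equation}\label{eq:affine}
  \nabla_z\zeta_z(P)=J^{-1}x(P)+i\pi s(P).
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
res & $\alpha^-$ & $\beta^-$ & $\alpha^+$ & $\beta^+$\\ \hline
$d\zeta_3$ & $1$ & $-1$ & $1$ & $-1$\\
$d\zeta_z$ & $1+v$ & $-(1+u)$ & $1-v$ & $-(1-u)$\\ \hline
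\end{tabular}
\medskip
\caption{Residues for the Aztec diamond.}\label{tab:aztec}
\end{table}

Number the clusters cyclically as $C_k$. Let $L_k\subset X_0$ be the open arc that
contains $C_k$ and ends at points of $C_{k-1}$ and $C_{k+1}$. The sides $S_k$ of
$\Omega$ can be numbered so that the following holds.
\begin{itemize}
\item[(S1)] The residue of $d\zeta_z$ at a point of $C_k$ is an affine function of
$z$ that vanishes on $S_k$ and has no zero in $\Omega$. Its sign in $\Omega$
depends only on $k$ and alternates with $k$.
\item[(S2)] For $z\in S_k$ we have $\im\zeta_z=\pi h_b(z)$ on $L_k$.
\end{itemize}
Property (S1) is read off from the table. For $z\in S_k$ it shows that $d\zeta_z$
has no pole on $L_k$, so $\im\zeta_z$ is constant there. Property (S2) follows
because $\frac1{\pi n}\im\zeta_z$ takes the values $0$, $1+u$, $u+v$, $1+v$ on the
four long arcs, starting from the base point.

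\subsection{Forced and Free Zeros}
Let $N$ be the number of distinct marked points. For $z\in\Omega$ the zero divisor
$Z(z)$ of $d\zeta_z$ has degree $2\gen+N-2$. Its real points are the critical
points of $G_z$ along $X$. At a marked point, $G_z$ tends to $-\infty$ if the
residue is positive and to $+\infty$ if it is negative.

\begin{definition}\label{def:forced}
For $z\in\Omega$ choose the following points, called the \emph{forced zeros}.
\begin{itemize}
\item On each oval $X_i$, $i\ge1$, one point where $G_z|_{X_i}$ attains its maximum
and one where it attains its minimum.
\item On each short arc, one point where $G_z$ attains its maximum over the arc if
the residues at the ends are positive, and its minimum if they are negative.
\end{itemize}
Let $F(z)$ be the divisor formed by these points.
\end{definition}

\begin{lemma}\label{lem:forced}
We have $Z(z)=F(z)+Q_1+Q_2$ for two points $Q_1,Q_2$, called the \emph{free zeros}.
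Moreover:
\begin{itemize}
\item[(F1)] The divisor $F(z)$ has one point on each short arc and none on the long
arcs. On each oval $X_i$, $i\ge1$, it has an even number of points that does not
depend on $z$. Its non-real part is $\tau$-invariant and does not depend on $z$.
\item[(F2)] The function $\Phi(z)=\sum_{Q\in F(z)}G_z(Q)$ does not depend on the
choices made, is locally Lipschitz in $\Omega$, and satisfies
$J\nabla\Phi(z)=\sum_{Q\in F(z)}x(Q)$ for almost every $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $d\zeta_z\not\equiv0$, the function $G_z$ is not constant on any arc. So the
forced zeros are $2\gen+N-4$ distinct zeros of $d\zeta_z$. Property (F1) is clear;
a non-real part will occur only for the hexagon.

Each summand $\phi$ of $\Phi$ is the maximum or the minimum of a fixed family of
affine functions of $z$. It is finite and convex or concave, hence locally Lipschitz
and almost everywhere differentiable. Suppose $\phi$ is differentiable at $z$, and
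let $\ell$ be a member of the family with $\ell(z)=\phi(z)$. Then $\phi-\ell$ has an
extremum at $z$, so $\nabla\phi(z)=\nabla\ell$. Now (F2) follows from
\eqref{eq:affine}.
\end{proof}

\begin{lemma}\label{lem:free}
The free zeros are either a non-real pair $P,\tau P$, or they lie on the same real
component. In both cases $s(Q_1)=s(Q_2)$ and $\im\zeta_z(Q_1)=\im\zeta_z(Q_2)$.
\end{lemma}

\begin{proof}
Counted with multiplicity, $G_z$ has an even number of critical points on each oval
$X_i$, $i\ge1$. By (S1), the number is even on a long arc and odd on a short arc.
By (F1), every real component therefore carries an even number of free zeros, and
the non-real free zeros form a $\tau$-invariant divisor.
\end{proof}

\subsection{The Height Function}
Define real functions $\hat g,\hat h$ on $\Omega$ by
\begin{equation}\label{eq:main}
  \hat g(z)+i\pi\hat h(z)=\tfrac12\bigl(\zeta_z(Q_1)+\zeta_z(Q_2)\bigr).
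\end{equation}
With $T(z)=\sum_{Q\in Z(z)}\zeta_z(Q)$ this reads
\begin{equation}\label{eq:split}
  2(\hat g+i\pi\hat h)=T-\Phi-i\Psi,\qquad \Psi(z)=\sum_{Q\in F(z)}\im\zeta_z(Q).
\end{equation}
Since $\im\zeta_z$ is constant on real components, (F1) shows that $\Psi$ is a fixed
affine function, with gradient $\pi\sum_{Q\in F(z)}s(Q)$. In particular $\hat g$ and
$\hat h$ do not depend on any choices.

The \emph{liquid region} $\mathcal F$ is the set of $z\in\Omega$ for which the free
zeros are a non-real pair $P,\tau P$. There \eqref{eq:main} equals $\zeta_z(P)$, so
$\hat g$ and $\hat h$ extend the functions $g$ and $h$ of \cite{BB}. Following that
paper, we call an extension $\tilde g\in W^{1,2}(\Omega)$ of $g$ \emph{admissible}
if $J\nabla\tilde g\in\partial\sigma(\nabla\hat h)$ almost everywhere.

\begin{theorem}\label{thm:aztec}
For arbitrary Harnack data on the square grid the following holds.
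\begin{itemize}
\item[(a)] The function $\hat h$ is $C^1$ in $\Omega$ and affine on each connected
component of $\Omega\setminus\mathcal F$. It is thus the affine continuation of $h$
considered in \cite{BB}.
\item[(b)] The function $\hat h$ is the unique minimizer of $I_\sigma$ in
$\Lip_\Delta(\Omega,h_b)$, and hence the limiting dimer height function.
\item[(c)] The function $\hat g$ is an admissible extension of $g$. Every admissible
extension minimizes $I_\rho$ among the functions in $W^{1,2}(\Omega)$ with the same
boundary values.
\end{itemize}
\end{theorem}

\section{Proof of Surface Tension Minimization}\label{sec:proof}

The proof uses only \eqref{eq:ronkin}, (S1), (S2) and the conclusions of
Lemma~\ref{lem:forced}. This will allow us to apply it to the hexagon unchanged.

We may regard $d\zeta_z$ as a holomorphic section of the canonical bundle twisted by
the $N$ marked points. This section is not identically zero for any
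$z\in\overline\Omega$. By Hurwitz's theorem its zero divisor depends continuously on
$z\in\overline\Omega$. For $z\in\Omega$ this divisor is $Z(z)$ and avoids $\T$.

\subsection{The Gradients}
We first show that the motion of the zeros does not contribute to the derivative of
$T$, even where zeros collide.

\begin{lemma}\label{lem:trace}
The function $T$ is $C^1$ in $\Omega$, and
$\nabla T(z)=\sum_{Q\in Z(z)}\bigl(J^{-1}x(Q)+i\pi s(Q)\bigr)$.
\end{lemma}

\begin{proof}
Let $z_j\to z$ in $\Omega$ and $\varepsilon_j=|z_j-z|>0$. Match the points of
$Z(z_j)$ with those of $Z(z)$ so that they converge, and let $P_j\to Q$ be one of
these sequences. Applying $\tau$ where necessary, we may assume that $P_j$ and $Q$
lie in $\R_+$. Take a coordinate $w$ centered at $Q$ in which $\R_+$ is a disk or a
half-disk. Write $w_j=w(P_j)$ and $d\zeta_z=f_z(w)\,dw$.

Near $0$ we have $f_{z_j}-f_z=O(\varepsilon_j)$ uniformly. As $f_{z_j}(w_j)=0$, this
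gives $f_z(w_j)=O(\varepsilon_j)$. Since $f_z(w)=cw^m(1+o(1))$ with $c\ne0$, for
large $j$ we have $|f_z|\le2|f_z(w_j)|$ on the segment $[0,w_j]$. Hence
$f_{z_j}=O(\varepsilon_j)$ on this segment, and
\[
  \zeta_{z_j}(P_j)-\zeta_{z_j}(Q)=\int_0^{w_j}f_{z_j}(w)\,dw=o(\varepsilon_j).
\]
Summation gives $T(z_j)=\sum_{Q\in Z(z)}\zeta_{z_j}(Q)+o(\varepsilon_j)$. By
\eqref{eq:affine}, $T$ is differentiable at $z$ with the stated gradient. This
gradient is continuous because $Z(z)$ is.
\end{proof}

\begin{proposition}\label{prop:grad}
The function $\hat h$ is $C^1$ with gradient in $\Delta$, the function $\hat g$ is
locally Lipschitz, and almost everywhere in $\Omega$
\begin{equation}\label{eq:inclusion}
  J\nabla\hat g=\tfrac12\bigl(x(Q_1)+x(Q_2)\bigr)\in\partial\sigma(\nabla\hat h).
\end{equation}
\end{proposition}

\begin{proof}
Differentiate \eqref{eq:split}. The forced zeros cancel, by Lemma~\ref{lem:trace},
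(F2) and the formula for $\nabla\Psi$. This gives the regularity, the equality in
\eqref{eq:inclusion}, and $\nabla\hat h=\frac12(s(Q_1)+s(Q_2))$. By
Lemma~\ref{lem:free}, $\nabla\hat h=s(Q_1)=s(Q_2)$. So by \eqref{eq:ronkin} both
$x(Q_1)$ and $x(Q_2)$ lie in the convex set $\partial\sigma(\nabla\hat h)$.
\end{proof}

\subsection{Behavior at the Boundary}

\begin{lemma}\label{lem:sobolev}
We have $\hat g\in W^{1,2}(\Omega)$.
\end{lemma}

\begin{proof}
Let $\delta=\dist(z,\partial\Omega)$. In a coordinate $w$ centered at a marked point,
\[
  d\zeta_z=\Bigl(\frac{r(z)}{w}+O(1)\Bigr)dw
\]
uniformly in $z\in\Omega$, and $|r(z)|\ge c\,\delta$ by (S1). A zero in this chart
therefore satisfies $|w|\ge c'\delta$. The functions $\zeta_1,\zeta_2,\zeta_3$ have
only logarithmic singularities, so \eqref{eq:main} and \eqref{eq:inclusion} give
$|\hat g|+|\nabla\hat g|\le C(1+|\log\delta|)$ almost everywhere. This bound is
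square integrable.
\end{proof}

\begin{lemma}\label{lem:boundary}
We have $\hat h\in\Lip_\Delta(\Omega,h_b)$.
\end{lemma}

\begin{proof}
As $\Omega$ is convex and $\nabla\hat h\in\Delta$, the function $\hat h$ has a
Lipschitz extension to $\overline\Omega$. It suffices to compute it at a point $z$
of a side $S_k$ that is not a corner. Let $m$ be the number of distinct points in
$C_k$.

By (S1), $d\zeta_z$ has no poles at $C_k$, and $G_z$ tends to the same infinity at
both ends of $L_k$. So the differential $d\zeta_z$ vanishes somewhere on $L_k$. As a
section of the twisted bundle it has an additional zero at each point of $C_k$, and
thus at least $m+1$ zeros on $L_k$, counted with multiplicity.

Take $z_j\in\Omega$ tending to $z$, and pass to a subsequence along which all forced
and free zeros converge. At least $m+1$ of the limits lie on $L_k$. By (F1), $m-1$
forced zeros lie on the short arcs of $C_k$, and the others stay in a compact set
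disjoint from $L_k$. Hence both free zeros converge to points of $L_k$. Let $P_j$ be
one of them. Since $s$ is bounded and $\zeta_z$ is continuous at the points of $L_k$,
property (S2) gives
\[
  \pi\hat h(z_j)=\im\zeta_{z_j}(P_j)=\im\zeta_z(P_j)+O(|z_j-z|)
  \longrightarrow\pi h_b(z).\qedhere
\]
\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Theorem~\ref{thm:aztec}]
(a) The regularity was shown in Proposition~\ref{prop:grad}. For a real component
$K$, let $\Omega_K$ be the set of $z\in\Omega$ whose free zeros lie on $K$. On
$\Omega_K$ the function $\hat h$ agrees with the affine function
$\frac1\pi\im\zeta_z|_K$. These finitely many sets partition
$\Omega\setminus\mathcal F$. They are closed in $\Omega$, by (F1) and the continuity
of $Z(z)$. So each connected component of $\Omega\setminus\mathcal F$ lies in one of
them.

(b) Recall that
\begin{equation}\label{eq:null}
  \int_\Omega\langle J\nabla\psi,\nabla\eta\rangle=0
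  \qquad\text{for }\psi\in W^{1,2}(\Omega),\ \eta\in W^{1,2}_0(\Omega).
\end{equation}
For $\eta\in C_c^\infty(\Omega)$ this is an integration by parts, and the general
case follows by density. Let $f\in\Lip_\Delta(\Omega,h_b)$. By \eqref{eq:young} with
$\xi=J\nabla\hat g$, and by \eqref{eq:inclusion}, we have almost everywhere
\[
  \sigma(\nabla f)-\sigma(\nabla\hat h)\ge
  \langle J\nabla\hat g,\nabla(f-\hat h)\rangle,
\]
with equality only where $\nabla f=\nabla\hat h$. The right side has integral zero by
\eqref{eq:null} and Lemmas~\ref{lem:sobolev} and~\ref{lem:boundary}. Thus
$I_\sigma(f)\ge I_\sigma(\hat h)$, with equality only for $f=\hat h$.

(c) By Proposition~\ref{prop:grad} and Lemma~\ref{lem:sobolev}, $\hat g$ is
admissible. Let $\tilde g$ be any admissible extension, so that
$\nabla\rho(J\nabla\tilde g)=\nabla\hat h$, and let
$\varphi-\tilde g\in W_0^{1,2}(\Omega)$. Convexity of $\rho$ gives
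\[
  \rho(J\nabla\varphi)-\rho(J\nabla\tilde g)\ge
  \langle\nabla\hat h,J\nabla(\varphi-\tilde g)\rangle.
\]
Since $J$ is antisymmetric, the right side again has integral zero by
\eqref{eq:null}.
\end{proof}

\begin{rem}\label{rem:tangent}
In the language of \cite{BB}, a real zero $Q$ of $d\zeta_z$ corresponds to a tangent
line from $z$ to an arctic curve, and $G_z(Q)$ is the value at $z$ of the linear
continuation of $g$ along that line. The extensions in \cite{BB}, which develop
those in \cite{ADPZ}, select one tangent line at each point and require a check
that the pieces fit together. Formula \eqref{eq:main} averages over two tangent
lines, and \eqref{eq:split} makes that check unnecessary.
\end{rem}

\section{Hexagonal Case}

Fix Harnack data for the hexagonal grid, and positive numbers $a,b,c$ satisfying the
strict triangle inequalities. Let
\[
  \Omega=\{(u,v):\ |v|<a,\ |u|<b,\ |u-v|<c\}.
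\]
The regular hexagon is the case $a=b=c=1$. The boundary values are
\[
  h_b=\begin{cases}
  0&\text{on the sides }v=-a\text{ and }u=-b,\\
  n(b+u)&\text{on the side }v-u=c,\\
  n(a+b-c)&\text{on the sides }v=a\text{ and }u=b,\\
  n(a+v)&\text{on the side }u-v=c.
  \end{cases}
\]
The arXiv version of \cite{BB} writes $u+v$ in the definition of the hexagon. The
residues used there and here lead to $u-v$, as in \cite{vHK}.

As in \cite{BB}, we work on a double cover. Let $\hat\R$ be an M-curve of genus
$\hat\gen$ with a holomorphic involution $\iota$ that commutes with $\tau$ and
preserves $\hat\R_+$. Suppose that $\hat\R/\iota=\R$ and that the oval $\hat X_0$
covers $X_0$ twice. The marked points lift to six clusters, in the cyclic order of
Table~\ref{tab:hex}. We pull back $\zeta_1,\zeta_2,x,s$ to $\hat\R$, where
\eqref{eq:ronkin} continues to hold. Let $d\zeta_3$ be the normalized differential
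on $\hat\R$ with the residues in the table. We place the base point between
$\alpha^-$ and $\beta^-$ and define $\zeta_z$ and $G_z$ by \eqref{eq:zeta}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
res & $\alpha^-$ & $\beta^-$ & $\gamma^-$ & $\alpha^+$ & $\beta^+$ & $\gamma^+$\\ \hline
$d\zeta_3$ & $a$ & $-b$ & $c$ & $-a$ & $b$ & $-c$\\
$d\zeta_z$ & $a+v$ & $-(b+u)$ & $c+u-v$ & $-(a-v)$ & $b-u$ & $-(c-u+v)$\\ \hline
\end{tabular}
\medskip
\caption{Residues for the hexagon.}\label{tab:hex}
\end{table}

The table gives (S1). On the six long arcs $\frac1{\pi n}\im\zeta_z$ takes the values
\[
  0,\quad b+u,\quad b-c+v,\quad a+b-c,\quad a-c+u,\quad a+v,
\]
which gives (S2). Let $N$ now be the number of distinct marked points on $\hat\R$.
Definition~\ref{def:forced} yields $2\hat\gen+N-6$ of the $2\hat\gen+N-2$ zeros of
$d\zeta_z$. So we need two more forced zeros. They are supplied by the admissibility
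conditions of \cite{BB}.

\subsection{Ramified Cover}
Here $\iota$ has two fixed points, $P_0$ in the interior of $\hat\R_+$ and
$\tau P_0$. The data are \emph{admissible} if $d\zeta_3(P_0)=0$.

The pullbacks $d\zeta_1,d\zeta_2$ vanish at the ramification points. For admissible
data, every $d\zeta_z$ therefore vanishes at $P_0$ and $\tau P_0$, and we add these
two points to $F(z)$. This adds the affine function $2G_z(P_0)$ to $\Phi$, so the
conclusions of Lemma~\ref{lem:forced} hold.

\subsection{Unramified Cover}
Here $\iota$ has no fixed points and preserves a second oval $\hat X_1$. The data are
\emph{admissible} if $\int_R^{\iota R}d\zeta_3=0$, the integral being taken along
$\hat X_1$, for three distinct pairs $\{R,\iota R\}\subset\hat X_1$.

Take two such pairs. Since $\zeta_1$ and $\zeta_2$ are $\iota$-invariant,
\begin{equation}\label{eq:chords}
  G_z(R_1)=G_z(\iota R_1),\qquad G_z(R_2)=G_z(\iota R_2)\qquad\text{for all }z.
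\end{equation}
As $\iota$ acts on the circle $\hat X_1$ without fixed points, the two pairs
interlace. They cut $\hat X_1$ into four closed arcs $A_1,\dots,A_4$, each joining a
point of the first pair to a point of the second.

\begin{lemma}\label{lem:central}
For every $z\in\Omega$ the maximum
\[
  M(z)=\max\{G_z(P)+G_z(P'):\ P\in A_i,\ P'\in A_j,\ i\ne j\}
\]
is attained at two distinct local maxima $P,P'$ of $G_z|_{\hat X_1}$. The
corresponding minimum is attained at two distinct local minima.
\end{lemma}

\begin{proof}
Let $\mu_i=\max_{A_i}G_z$, so that $M(z)$ is the sum of the two largest $\mu_i$. By
symmetry assume $t:=G_z(R_2)\ge G_z(R_1)$. By \eqref{eq:chords}, $t$ is the larger of
the two endpoint values on each arc. Hence $\mu_i\ge t$, and if $\mu_i>t$ then
$\mu_i$ is attained in the interior of $A_i$. If at least two of the $\mu_i$ exceed
$t$, we are done.

Otherwise $M(z)=t+\max_{\hat X_1}G_z$, and at one of the points $R_2,\iota R_2$ both
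adjacent arcs have $\mu_i=t$. This point $P$ is a local maximum with value $t$. The
other two arcs do not contain $P$, and they contain a point $P'$ where
$G_z|_{\hat X_1}$ attains its maximum. This is the required pair. For the minimum,
apply the same argument to $-G_z$.
\end{proof}

On $\hat X_1$ we take the four points of Lemma~\ref{lem:central} as forced zeros, in
place of the two from Definition~\ref{def:forced}. They are distinct because $G_z$
is not constant on any arc. Their contribution to $\Phi$ is $M(z)$ plus the
corresponding minimum. These are again a maximum and a minimum of fixed families of
affine functions of $z$, so the proof of Lemma~\ref{lem:forced} applies.

For both types of covers we now have (S1), (S2) and the conclusions of
Lemma~\ref{lem:forced}. Lemma~\ref{lem:free} follows as before, and we define
$\hat g$, $\hat h$ by \eqref{eq:main} and $\mathcal F$ as in
Section~\ref{sec:aztec}. Since Section~\ref{sec:proof} used nothing else, it proves
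the following.

\begin{theorem}\label{thm:hex}
For admissible data on a ramified or an unramified double cover, statements
\emph{(a)}, \emph{(b)} and \emph{(c)} of Theorem~\ref{thm:aztec} hold on the
hexagon. In particular, $\hat h$ is the unique minimizer of the surface tension
functional, and every admissible extension of $g$, among them $\hat g$, minimizes
the magnetic tension functional for its own boundary values.
\end{theorem}

\end{document}
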